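# A short proof of the Hieronymi–Walsberg dichotomy for expansions of the real ordered group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hieronymi and Walsberg proved a dichotomy for expansions of $(\mathbb R,<,+)$ with no dense $\omega$-order: either a copy of the real field is definable on an interval, or every continuous definable function is generically locally affine. Their proof rests on a generic smoothness theorem. We replace that theorem by a one-paragraph convexity argument and give a short proof of their Theorem A that uses only classical analysis and topology. The clause of that theorem about families of curves needs an extra hypothesis when the curves are not planar. We give a counterexample and prove a sharp corrected form.

## 1. Introduction

Let $\mathcal R$ be a first-order expansion of $(\mathbb R,<,+)$. *Definable* means definable in $\mathcal R$ with parameters, and $\dim$ is topological dimension. We use the terminology of [HW].

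- $\mathcal R$ is **type A** if no definable subset of $\mathbb R$ that has a definable ordering of type $\omega$ is dense in an interval.
- $\mathcal R$ is **field-type** if there are a bounded open interval $I$ and definable $\oplus,\otimes:I^2\to I$ with $(I,<,\oplus,\otimes)\cong(\mathbb R,<,+,\cdot)$.
- A set is $D_\Sigma$ if it is the union of a definable family $(Y_{r,s})_{r,s>0}$ of compact sets that increases with $r$ and decreases with $s$. A function is $D_\Sigma$ if its graph is. A field is $D_\Sigma$ if its underlying set and operations are. A family $(A_x)_{x\in B}$ is $D_\Sigma$ if $\{(x,y):x\in B,\ y\in A_x\}$ is.

**Theorem.** *Suppose $\mathcal R$ is type A. The following are equivalent.*

1. *$\mathcal R$ is field-type.*
2. *There is a $D_\Sigma$ field $(X,\oplus,\otimes)$ with $\dim X>0$.*
3. *There is a $D_\Sigma$ family $(A_x)_{x\in B}$ of one-dimensional subsets of some $\mathbb R^n$ such that $\dim B\ge2$, $\dim(A_x\cap A_y)\le 0$ for $x\ne y$, and*
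$$\dim\bigcup_{x\in B}A_x\le\dim B.\tag{$*$}$$
4. *There are a nonempty definable open $U\subseteq\mathbb R^m$ and a $D_\Sigma$ function $U\to\mathbb R^n$ that is nowhere locally affine.*

*In (3) one may take $n=2$, and then $(*)$ is automatic. If $\mathcal R$ is not field-type, then every continuous definable function $U\to\mathbb R^n$ on an open set $U\subseteq\mathbb R^m$ is locally affine outside a nowhere dense set.*

### Why $(*)$ is needed

This is Theorem A of [HW], except that $(*)$ is absent there (we refer to the arXiv version). That makes no difference for plane curves, the usual setting of Zilber's principle. For $n\ge3$, however, the statement without $(*)$ is false.

By quantifier elimination, $(\mathbb R,<,+)$ is type A and its definable functions are piecewise affine, so (4) fails. For any $d\ge2$ it defines the compact family
$$A_x=(\{x\}\times[0,1])\cup\{0\}\subseteq\mathbb R^{d+1},\qquad x\in B=[1,2]^d .$$
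Each $A_x$ is one-dimensional, and distinct members meet in exactly one point. The union has dimension $\dim B+1$, so the bound in $(*)$ cannot be relaxed. The step that fails in [HW, §5] is the choice of $v'$ with $h_1(u')+h_2(v')=h_1(u)+h_2(v)$, which is a system of $n-1$ equations in one unknown.

Apart from this necessary correction, we prove Theorem A in full. Whether empty intersections are allowed in (3) is immaterial, since one can add a common point to all the curves.

### Previous work

For o-minimal structures the dichotomy is due to Marker, Peterzil and Pillay [MPP], Loveys and Peterzil [LP], and Peterzil and Starchenko [PS]. For type A structures, the only proof I know is that of [HW].

That proof first shows that continuous definable unary functions are generically $C^k$, extending Laskowski and Steinhorn [LS]. It does so by controlling the signs of higher-order differences and applying the Boas–Widder theorem. Two separate arguments are needed. One uses a uniform monotonicity theorem, and the other uses the dimension theory of $D_\Sigma$ sets from [FHW]. A field is then glued together from four intervals. A further argument, using selection and the Kuratowski–Ulam theorem, handles several variables.

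### What is new

- **Convexity replaces smoothness.** One application of a Baire lemma shows that a continuous definable function is convex or concave on some interval (Lemma 3). Higher differences, the Boas–Widder theorem, the monotonicity theorem and the dimension theory of $D_\Sigma$ sets are not used.
- **The field is given by one formula**, starting from a convex function that is not assumed differentiable (Lemma 4).
- **Several variables are handled by polarization** (Proposition 5).
- **Condition (2) is treated directly**, by a linear dependence among $n+1$ vectors in $\mathbb R^n$. In [HW] this implication passes through the uncorrected form of (3).

We do not reprove generic $C^k$-smoothness, since the theorem no longer depends on it. Lemmas 1 and 2 are known, and [HW] quotes them. We include proofs, so that no result about type A structures is assumed.

### Conventions and classical facts

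From now on $\mathcal R$ is type A. A *box* is a product of nonempty bounded open intervals. A *rational interval* is an interval $[p,q]$ with $p<q$ rational. For $K\subseteq\mathbb R^m\times\mathbb R^n$, we write $K_u$ for the fibre over $u\in\mathbb R^m$. A family $(K^t)_{t>0}$ is *growing* if $K^t\subseteq K^s$ whenever $s<t$.

A $D_\Sigma$ set is definable and is a countable union of compact definable sets, namely the $Y_{k,1/k}$. A box is $D_\Sigma$, and so is a continuous definable function on a box. To see this, restrict to the points at sup-distance at least $s$ from the complement of the box.

We use the Baire category theorem and the elementary properties of convex functions. We also use that $\dim$ is a monotone topological invariant with $\dim\mathbb R^d=d$, and the following fact.

**(N)** *If a countable union of compact subsets of $\mathbb R^l$ has dimension at least $d\ge1$, then one of these sets has a coordinate projection to $\mathbb R^d$ with nonempty interior.*

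This is the countable sum theorem combined with Nöbeling's projection theorem; see [E] and [FHW, §2]. It is needed only for conditions (2) and (3).

## 2. Two known lemmas

The type A hypothesis enters only through the following observation.

**(O)** *Let $S\subseteq\mathbb R$ be definable and let $w:S\to(0,\infty)$. Suppose that the relation $w(x)\le w(y)$ is definable, and that $\{x:w(x)\ge\varepsilon\}$ is finite for every $\varepsilon>0$. Then $S$ is nowhere dense.*

Indeed, order $S$ by decreasing $w$, breaking ties by $<$. This order is definable and each element has finitely many predecessors. So $S$ is finite or the order has type $\omega$.

The next lemma is the strong Baire category theorem of [FHW], whose proof goes back to Miller and Speissegger [MS]. For $m=1$ we condense the argument of [HW18, §3].

**Lemma 1.** *Let $(K^t)_{t>0}$ be a growing definable family of compact subsets of $\mathbb R^m$ whose union is dense in a box $W$. Then some $K^t$ contains a sub-box of $W$.*

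*Proof.* First, a growing definable family $(F^t)$ of finite subsets of $\mathbb R$ has nowhere dense union. This is (O) with $w(x)=\sup\{t\in(0,1]:x\in F^t\}$, since $w(x)\ge\varepsilon$ implies $x\in F^{\varepsilon/2}$.

Let $m=1$ and $W=(a,b)$. Replace $K^t$ by $(K^t\cap[a,b])\cup\{a,b\}$, and suppose that no $K^t$ has interior. Call the components of $[a,b]\setminus K^t$ the *gaps* of $K^t$. Their endpoints are dense in $K^t$.

By the first paragraph some $K^{t_0}$ is infinite, so it has infinitely many gaps. The set $E$ of their lengths is definable, $\inf E=0$, and $E\cap[r,\infty)$ is finite for all $r>0$. Let $F^r$ be the set of endpoints of gaps of length at least $r$ of the sets $K^t$ with $t\in E\cap[r,\infty)$. Then $(F^r)$ is a growing definable family of finite sets. Its union is dense in $\bigcup_{t\in E}K^t=\bigcup_{t>0}K^t$, hence in $W$. This contradicts the first paragraph.

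For $m>1$, write $W=V\times J$ with $J$ an interval. Let $T\subseteq J$ be a rational interval. The projections to $\mathbb R^{m-1}$ of the sets $K^t\cap(\mathbb R^{m-1}\times T)$ form a growing definable family of compact sets, whose union $P_T$ is dense in $V$. By induction, applied to each sub-box of $V$, the set $P_T$ contains a dense open subset of $V$. So $G=V\cap\bigcap_T P_T$ is comeagre in $V$.

For $u\in G$, the union of the fibres $K^t_u$ is dense in $J$. By the case $m=1$, the set $G$ is therefore covered by the countably many closed sets $\{u:\{u\}\times T\subseteq K^{1/k}\}$. By Baire's theorem one of them contains a sub-box $V'$ of $V$. Then $V'\times T\subseteq K^{1/k}$. ∎

The second lemma is a form of [FHW, Proposition 5.5]. Like (N), it is needed only for conditions (2) and (3).

**Lemma 2.**

(a) *Let $K\subseteq\mathbb R^m\times\mathbb R^n$ be compact and definable, and suppose its projection to $\mathbb R^m$ contains a box $W$. Then $K$ contains the graph of a continuous definable function on a sub-box of $W$.*

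(b) *If a countable union of compact definable sets $C_j\subseteq\mathbb R^l$ has dimension at least $d\ge1$, then there is a continuous definable injection from a box in $\mathbb R^d$ into some $C_j$.*

*Proof.* (a) For $u\in\overline W$, let $\varphi(u)$ be the least first coordinate of a point of $K_u$. Then $\varphi$ is definable, bounded and lower semicontinuous. Let $O^t$ be the compact set of points where $\varphi$ has oscillation at least $t$. For every box $V\subseteq W$, the set $\{u\in V:\varphi(u)>\sup_V\varphi-t/2\}$ is nonempty, open and disjoint from $O^t$. By Lemma 1, $\bigcup_tO^t$ is not dense in $W$. So $\varphi$ is continuous on the closure of some sub-box $W_1$.

If $n=1$ we are done. Otherwise apply induction on $n$ to the compact definable set $\{(u,y)\in\overline{W_1}\times\mathbb R^{n-1}:(u,\varphi(u),y)\in K\}$.

(b) By (N), $\rho(C_j)$ has interior for some $j$ and some coordinate projection $\rho$ to $\mathbb R^d$. Apply (a) to $\{(\rho(y),y):y\in C_j\}$. The resulting function is a section of $\rho$, so it is injective. ∎

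## 3. From a nonaffine function to a field

Write $\Delta_hf(x)=f(x+h)+f(x-h)-2f(x)$. The next proof subtracts a chord and takes an interior extremum, as in Schwarz's classical theorem on the second symmetric derivative.

**Lemma 3.** *A continuous definable function $f:[a,b]\to\mathbb R$, where $a<b$, is convex or concave on some open subinterval.*

*Proof.* Suppose $f$ is concave on no subinterval. The sets
$$K^t=\{x\in[a+t,b-t]:\Delta_hf(x)\ge0\text{ for all }0\le h\le t\}$$
form a growing definable family of compact sets. Every subinterval contains points $c<d$ such that $f$ goes strictly below its chord $\ell$ over $[c,d]$. Then $f-\ell$ attains its minimum on $[c,d]$ at an interior point $x$, so $\Delta_hf(x)=\Delta_h(f-\ell)(x)\ge0$ for all small $h$. Thus $\bigcup_tK^t$ is dense in $(a,b)$. (The chord $\ell$ need not be definable.)

By Lemma 1, some $K^t$ contains an open interval, which we may take of length at most $t$. On it $f$ is midpoint convex and continuous, hence convex. ∎

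The next proof compares slopes by comparing germs, and multiplies slopes by composing germs. These two ideas come from [MPP]; see also [HW, §3].

**Lemma 4.** *Let $f$ be a definable convex function on a bounded open interval $I$ that is affine on no subinterval. Then $\mathcal R$ is field-type.*

*Proof.* The one-sided derivatives $f'_-\le f'_+$ exist, and $f'_+$ is right-continuous and strictly increasing. Put $f_x(h)=f(x+h)-f(x)$.

*Step 1: slopes can be compared definably.* For a function $g$ defined for small $h>0$, put $\sigma(g)=\lim_{h\downarrow0}g(h)/h$ when this limit exists in $\mathbb R$. Fix $a\in I$. For $b>a$ in $I$, the numbers $\sigma(f_b-f_a)=f'_+(b)-f'_+(a)$ are positive and have infimum $0$. Hence, whenever $\sigma(g)$ exists,
$$\sigma(g)\le0\iff\text{for every }b>a\text{ in }I,\ \ g(h)<f_b(h)-f_a(h)\text{ for all small }h>0 .$$
The right side is first-order. So if $(g_z)$ is a definable family and every $\sigma(g_z)$ exists, then the conditions $\sigma(g_z)\le0$, $\sigma(g_z)=0$ and $\sigma(g_z)\le\sigma(g_{z'})$ are definable.

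*Step 2: $f$ is $C^1$ on an interval.* The jump $w(x)=f'_+(x)-f'_-(x)$ equals $\sigma(h\mapsto\Delta_hf(x))$. Fix $c<d$ in $I$. By Step 1, the set $S=\{x\in[c,d]:w(x)>0\}$ and the relation $w(x)\le w(y)$ are definable. The jumps on $[c,d]$ sum to at most $f'_+(d)-f'_-(c)$, so $S$ is nowhere dense by (O).

Thus $f$ is differentiable on some open interval $J$. A differentiable convex function is $C^1$, so $f'$ is an increasing homeomorphism from $J$ onto an open interval.

*Step 3: polynomial equations in $f'$ are definable.* For each $P\in\mathbb Z[X,Y,Z]$ we construct a definable family of functions $g_P$, with parameters $x,y,z\in J$. Each is defined near $0$ and satisfies
$$g_P(0)=0,\qquad g_P'(0)=P(f'(x),f'(y),f'(z)).$$
For the polynomials $1,X,Y,Z$, take the identity, $f_x$, $f_y$ and $f_z$. Every $P$ is built from these by subtraction and multiplication. For $P-Q$ take $g_P-g_Q$, and for $PQ$ take $g_P\circ g_Q$. By Step 1, the condition $P(f'(x),f'(y),f'(z))=0$ is definable on $J^3$.

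*Step 4: the field.* Choose rationals $p<q$ in $f'(J)$, and let $J_0=\{x\in J:p<f'(x)<q\}$. This is a bounded open interval, and
$$\tau(x)=\frac1{q-f'(x)}-\frac1{f'(x)-p}$$
is an increasing bijection $J_0\to\mathbb R$. After clearing denominators, the equations $\tau(x)+\tau(y)=\tau(z)$ and $\tau(x)\tau(y)=\tau(z)$ have the form treated in Step 3. So the pullbacks of $+$ and $\cdot$ along $\tau$ are definable. ∎

Consider the following property of $\mathcal R$.

**(L)** *Every continuous definable function from a box in $\mathbb R^m$ to $\mathbb R^n$ is affine on some sub-box.*

**Proposition 5.** *If $\mathcal R$ is not field-type, then* (L) *holds.*

*Proof.* Let $F$ be continuous and definable on a box. Treating its coordinates one after another, we may assume $n=1$. The case $m=1$ follows from Lemmas 3 and 4, applied to $F$ or $-F$.

For general $m$, fix a nonzero $v\in\mathbb Z^m$ and a box $V$ whose closure lies in the domain of $F$. Since $v$ has integer entries, the sets
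$$K^t=\{u: u\pm tv\in\overline V\text{ and }F(u+hv)+F(u-hv)=2F(u)\text{ for all }0\le h\le t\}$$
form a growing definable family of compact sets. For $u\in V$, the case $m=1$ applies to $h\mapsto F(u+hv)$ on arbitrarily small intervals around $0$. Hence $\bigcup_tK^t$ is dense in $V$. By Lemma 1, some $K^t$ contains a sub-box of $V$, which we may take of diameter less than $t$. In this sub-box $F$ is midpoint affine, hence affine, on every segment parallel to $v$.

Shrink the box in this way for each of the vectors $v=e_i$ and $v=e_i+e_j$ ($i<j$). On the final box $F$ is affine in each variable separately. Interpolating in one variable after another shows that $F$ is a polynomial there. Its Hessian $H$ satisfies $v^{\mathsf T}Hv=0$ for all these $v$, so $H=0$ and $F$ is affine. ∎

## 4. Proof of the theorem

We use one more consequence of Baire's theorem.

**(C)** *A function from a box to $\mathbb R^n$ with $\sigma$-compact graph is continuous on a sub-box.*

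Indeed, one of the countably many compact pieces of the graph projects onto a set with interior, and a function with compact graph is continuous.

**(4) holds if and only if (L) fails.** A counterexample to (L) witnesses (4). Conversely, by (C), a witness to (4) restricts to a counterexample to (L).

Proposition 5 now gives (4)⇒(1). It also gives the last sentence of the theorem: under (L), the open set on which a continuous definable function is locally affine meets every box in its domain. It remains to show that (1) implies (2) and (3), and that each of these contradicts (L).

**(1) implies (2) and (3).** The isomorphism $(I,<,\oplus,\otimes)\cong(\mathbb R,<,+,\cdot)$ preserves order, so it is a homeomorphism. Hence $\oplus$ and $\otimes$ are continuous, and so $D_\Sigma$. This gives (2). The lines
$$A_{(a,b)}=\{(t,(a\otimes t)\oplus b):t\in I\},\qquad (a,b)\in I^2,$$
form a $D_\Sigma$ family of one-dimensional subsets of $\mathbb R^2$, any two of which share at most one point. This gives (3) with $n=2$.

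**(2) contradicts (L).** Let $X\subseteq\mathbb R^n$ be a $D_\Sigma$ field with $\dim X>0$. By Lemma 2(b) there is a continuous definable injection $g$ from an open interval $I$ into $X$. Computing in the field $X$, define $F:I^{n+1}\times I\to\mathbb R^n$ by
$$F(s_0,\dots,s_n,t)=g(s_0)\oplus\big(g(s_1)\otimes g(t)\big)\oplus\dots\oplus\big(g(s_n)\otimes g(t)^n\big).$$
The graph of $F$ is obtained from $\mathbb R$ and the graphs of $g,\oplus,\otimes$ by finitely many products, intersections and coordinate projections. So it is definable and $\sigma$-compact. By (C) and (L), on some box $S\times J$ we have
$$F(s,t)=\Lambda s+tv+c,$$
where $\Lambda:\mathbb R^{n+1}\to\mathbb R^n$ is linear and $v,c\in\mathbb R^n$.

Since $\Lambda$ has nonzero kernel, there are $s\ne s'$ in $S$ with $F(s,t)=F(s',t)$ for all $t\in J$. As $g$ is injective, this says that two distinct polynomials over the field $X$ agree on the infinite set $g(J)$. That is impossible.

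**(3) contradicts (L).** Let $(A_x)_{x\in B}$ be as in (3), and put $d=\dim B$. Write $\{(x,y):x\in B,\ y\in A_x\}$ as a countable union of compact definable sets. For each such set $K$, each coordinate $i\le n$ and each rational interval $T$, put
$$C(K,i,T)=\bigcap_{t\in T}\{x:\text{some }y\in K_x\text{ has }y_i=t\}.$$
These are countably many compact definable subsets of $B$. They cover $B$, by (N) applied to each $A_x$. By Lemma 2(b), after shrinking the box, there are a box $V\subseteq\mathbb R^d$ and a continuous definable injection $\beta:\overline V\to C(K,i,T)$ for some $K,i,T$. The compact definable set
$$\{(u,t,y):u\in\overline V,\ t\in T,\ y\in K_{\beta(u)},\ y_i=t\}$$
projects onto $\overline V\times T$. By Lemma 2(a) and (L), there is an affine function $\gamma$ on a box $V'\times J\subseteq V\times T$ with
$$\gamma(u,t)\in A_{\beta(u)}\qquad\text{and}\qquad\gamma_i(u,t)=t .$$

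We claim that $\gamma$ is injective. Suppose $\gamma(u,t)=\gamma(u',t')$. The $i$th coordinate gives $t=t'$. Since $\gamma$ is affine, it follows that $\gamma(u,\cdot)=\gamma(u',\cdot)$ on all of $J$. So $A_{\beta(u)}\cap A_{\beta(u')}$ contains a nondegenerate segment. This forces $\beta(u)=\beta(u')$, and hence $u=u'$.

Thus $\bigcup_xA_x$ contains an injective affine image of a box in $\mathbb R^{d+1}$. It therefore has dimension at least $d+1$, contrary to $(*)$. This completes the proof. ∎
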